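\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Q{{\mathbb Q}}
\def\J{{\mathcal J}}
\def\D{{\mathcal D}}
\def\ta{\tilde\alpha}
\def\tg{\tilde\gamma}
\def\td{\tilde\delta}
\def\tn{\tilde\nu}

\title[Catalan paths: a short proof]{Catalan paths and Quasi-symmetric functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aval and Bergeron proved that the monomials of Catalan paths form a Hilbert basis of
$\Q[[x_1,x_2,\ldots]]$ modulo the closed ideal generated by the quasi-symmetric functions
without constant term. We derive this theorem, together with its version in $n$ variables,
from two short inductions with quasi-symmetric divided differences. No monomial order and
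no basis of the ideal are needed. The argument extends to the paths above the line $y=x-e$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The symmetric polynomials without constant term generate an ideal of codimension $n!$ in
$P_n=\Q[x_1,\ldots,x_n]$, see~\cite{Artin}. Aval and Bergeron~\cite{AB} asked what happens
when they are replaced by the quasi-symmetric functions of Gessel~\cite{Ges}. Let
$\J\subseteq\Q[[x_1,x_2,\ldots]]$ and $\J_n\subseteq P_n$ be the ideals generated by the
quasi-symmetric functions and polynomials without constant term, and set
$$R=\Q[[x_1,x_2,\ldots]]\big/\,\overline{\J},\qquad R_n=P_n/\J_n,$$
where the bar denotes closure.

A monomial $x_1^{\ta_1}x_2^{\ta_2}\cdots$ encodes the lattice path from the origin that takes
$\ta_1$ steps east, one step north, $\ta_2$ steps east, one step north, and so on. The path
and the monomial are called {\sl Catalan} if the path never goes below the line $y=x$. Our
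purpose is to give a simple proof of the main theorem of~\cite{AB}.

\begin{thm}[Aval--Bergeron]\label{main}
The Catalan monomials form a Hilbert basis of $R$. That is, every series is congruent modulo
$\overline{\J}$ to a unique, possibly infinite, linear combination of Catalan monomials.
\end{thm}

We obtain it as the limit of the following statement. The bound $\dim R_n\le C_n$ is
in~\cite{AB}, and the full result is due to Aval, F.~Bergeron and N.~Bergeron~\cite{ABB}.

\begin{thm}[Aval--Bergeron--Bergeron]\label{finite}
The Catalan monomials in $x_1,\ldots,x_n$ form a basis of $R_n$. In particular $\dim R_n$ is
the Catalan number $C_n=\frac1{n+1}\binom{2n}{n}$.
\end{thm}

The proof in~\cite{AB} constructs a recursive family of series $G_{\ta}$, determines their
leading monomials, and reduces their syzygies to obtain a Gr\"obner basis. The proof
in~\cite{ABB} keeps the first two steps and replaces the third by a straightening argument.
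More recently, Nadeau, Spink and Tewari~\cite{NST} recovered $\dim R_n=C_n$ within an
analogue of Schubert calculus. They introduce divided differences $T_i$, index their
composites by binary forests through the Thompson monoid, prove that the forest polynomials
of~\cite{NT} are dual to these composites, and then find among the forest polynomials a basis
of $R_n$. A shorter route to the duality is given in~\cite{NST2}.

The work closest to ours is~\cite{NST}. From it we take the operators $T_i$, and the facts
that they detect quasi-symmetry and send $\J_n$ to $\J_{n-1}$. These facts take a few lines,
and we reprove them. Our contribution is to apply the $T_i$ directly to Catalan monomials,
with no forests and no dual basis. For spanning, we filter $P_n$ by the number of final
variables in which a polynomial is quasi-symmetric. A single $T_k$ identifies each quotient
of this filtration with a term of the filtration of $P_{n-1}$, and Catalan polynomials lift to
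Catalan polynomials. For independence, it is enough to notice that the $T_i$ preserve the span
of the Catalan monomials, and that these monomials do not involve $x_1$.

Section~2 fixes notation and Section~3 presents the operators. Spanning is proved in
Section~4. In Section~5 we prove independence and deduce both theorems. Section~6, which is
not needed for them, treats the filtration $\J^{(e)}$ of~\cite{AB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic definitions}

A {\sl generalized composition} $\ta$ is a finite word of non-negative integers, with length
$\ell(\ta)$, sum $d(\ta)$ and monomial $X^{\ta}=x_1^{\ta_1}x_2^{\ta_2}\cdots$. As
in~\cite{AB}, a Greek letter without a tilde denotes a {\sl composition}, a possibly empty
word of positive integers. Juxtaposition denotes concatenation. The quasi-symmetric functions
are the linear combinations of the series
$$M_\alpha=\sum_{i_1<\cdots<i_r}x_{i_1}^{\alpha_1}\cdots x_{i_r}^{\alpha_r},
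\qquad r=\ell(\alpha),$$
where $M_\emptyset=1$. In a formula that takes place in $P_n$, the symbol $M_\alpha$ stands
for $M_\alpha(x_1,\ldots,x_n,0,0,\ldots)$. Thus both $\J$ and $\J_n$ are generated by the
$M_\alpha$ with $\alpha\ne\emptyset$. We allow $n=0$, where $P_0=\Q$ and $\J_0=0$. Power
series carry the usual topology: $f\in\overline{\J}$ if and only if, on each finite set of
monomials, $f$ has the same coefficients as some element of $\J$.

At height $j-1$, the path of $X^{\ta}$ ends at abscissa $\ta_1+\cdots+\ta_j$. Hence $X^{\ta}$
is Catalan if and only if
\begin{equation}\label{cat}
d(\tilde\pi)-\ell(\tilde\pi)<0\quad\hbox{for every non-empty prefix $\tilde\pi$ of $\ta$},
\end{equation}
and we then call the word $\ta$ Catalan as well. A Catalan word stays Catalan if we pass to a
prefix or insert zeros anywhere. Let $\D_n\subseteq P_n$ be the span of the Catalan monomials
in $x_1,\ldots,x_n$. These correspond to the Dyck paths from $(0,0)$ to $(n,n)$, so
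$\dim\D_n=C_n$.

The only other property of paths that we need concerns the move $0\,a\mapsto(a-1)$, which also
underlies the recursion for $G_{\ta}$ in~\cite{AB}.

\begin{lem}\label{words}
For $a>0$ we have
$$\tg\,a\,0\,\td\ \hbox{ Catalan}\quad\Longrightarrow\quad
\tg\,(a-1)\,\td\ \hbox{ Catalan}\quad\Longleftrightarrow\quad
\tg\,0\,a\,\td\ \hbox{ Catalan}.$$
\end{lem}

\begin{proof}
Each of the blocks $a\,0$, $(a-1)$ and $0\,a$ contributes $a-2$ to $d-\ell$. So
(\ref{cat}) imposes the same inequalities on the three words, apart from one extra inequality
for the prefix $\tg\,a$ of the first word and one for the prefix $\tg\,0$ of the third. The
inequality for $\tg\,0$ follows from the one for $\tg\,(a-1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The operators $T_i$}

For $1\le i\le n$, let $Z_i\colon P_n\to P_{n-1}$ be the ring homomorphism of Bergeron and
Sottile~\cite{BS},
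$$Z_if=f(x_1,\ldots,x_{i-1},0,x_i,\ldots,x_{n-1}).$$
The definition of $M_\alpha$ gives $Z_iM_\alpha=M_\alpha$ for every $i$. Since $Z_n$ just
sets $x_n=0$, we have
\begin{equation}\label{last}
Z_n\J_n\subseteq\J_{n-1},\qquad Z_n\D_n\subseteq\D_{n-1}.
\end{equation}

For $1\le i<n$, the {\sl quasi-symmetric divided difference} of~\cite{NST} is, up to sign,
$$T_i\colon P_n\to P_{n-1},\qquad T_if=\frac{Z_if-Z_{i+1}f}{x_i}.$$
It kills every monomial that contains both or neither of $x_i$ and $x_{i+1}$. On the other
monomials it acts by
\begin{equation}\label{mono}
T_iX^{\tg\,0\,a\,\td}\ =\ X^{\tg\,(a-1)\,\td}\ =\ -T_iX^{\tg\,a\,0\,\td},
\qquad \ell(\tg)=i-1,\quad a>0.
\end{equation}

\begin{lem}\label{basic}
Let $1\le i<n$ and $f\in P_n$.
\begin{enumerate}
\item $T_if=0$ if and only if $X^{\tg\,0\,a\,\td}$ and $X^{\tg\,a\,0\,\td}$ have the same
coefficient in $f$ whenever $\ell(\tg)=i-1$ and $a>0$.
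\item $T_i(M_\alpha f)=M_\alpha\,T_if$ for every composition $\alpha$.
\item $T_i\J_n\subseteq\J_{n-1}$ and $T_i\D_n\subseteq\D_{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is read off from (\ref{mono}). Part (2) holds because $Z_i$ and $Z_{i+1}$ are ring
homomorphisms that both send $M_\alpha$ to $M_\alpha$. It gives the first inclusion of (3).
The second follows from (\ref{mono}) and Lemma~\ref{words}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Catalan is enough}

For $0\le k\le n$, let
$$W_{n,k}=\{f\in P_n\ :\ T_if=0\ \hbox{ for all }\ k<i<n\}.$$
Then $W_{n,0}\subseteq\cdots\subseteq W_{n,n-1}=W_{n,n}=P_n$. By Lemma~\ref{basic}(2), each of
these spaces is stable under multiplication by the $M_\alpha$.

By Lemma~\ref{basic}(1), a polynomial lies in $W_{n,k}$ exactly when its coefficients do not
change as zeros are moved among the last $n-k$ exponents. (This is invariance under Hivert's
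action~\cite{Hiv} on the last $n-k$ variables.) Therefore $W_{n,k}$ is spanned by the
polynomials
$$[\tn\mid\beta]_n=X^{\tn}\,M_\beta(x_{k+1},\ldots,x_n),\qquad \ell(\tn)=k.$$
No two of them share a monomial, and $[\tn\mid\beta]_n=0$ when $\ell(\beta)>n-k$. In
particular $W_{n,0}$ is spanned by the $M_\beta$.

\begin{lem}\label{onto}
For $0<k<n$, the operator $T_k$ maps $W_{n,k}$ onto $W_{n-1,k}$, and it maps
$W_{n,k}\cap\D_n$ onto $W_{n-1,k}\cap\D_{n-1}$.
\end{lem}

\begin{proof}
Let $\ell(\tg)=k-1$ and $a>0$. We have $T_k[\tg\,0\mid\emptyset]_n=0$ and
\begin{equation}\label{lift}
T_k[\tg\,0\mid a\,\beta]_n\ =\ [\tg\,(a-1)\mid\beta]_{n-1}\ =\ -T_k[\tg\,a\mid\beta]_n.
\end{equation}
Indeed, the monomials not killed by $T_k$ are the $X^{\tg\,0\,a\,\td}$ on the left and the
$X^{\tg\,a\,0\,\td}$ on the right, where $\td$ runs over the words of length $n-k-1$ whose
non-zero entries spell $\beta$. So (\ref{lift}) is the sum of (\ref{mono}) over these $\td$.
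These formulas involve all the spanning elements of $W_{n,k}$ and of $W_{n-1,k}$, which proves
the first claim.

With Lemma~\ref{basic}(3), it follows that $T_k$ maps $W_{n,k}\cap\D_n$ into
$W_{n-1,k}\cap\D_{n-1}$. Since the spanning elements share no monomials, the latter space is
spanned by the non-zero $[\tg\,(a-1)\mid\beta]_{n-1}$ that lie in $\D_{n-1}$. Such an element
contains the monomial $X^{\tg\,(a-1)\,\beta}$, so $\tg\,0\,a\,\beta$ is Catalan by
Lemma~\ref{words}. Every exponent in the preimage $[\tg\,0\mid a\,\beta]_n$ is obtained from
this word by inserting zeros. Hence this preimage lies in $\D_n$.
\end{proof}

\begin{lem}\label{span}
Every $f\in W_{n,k}$ is a finite sum
$$f=g+\sum_{\alpha\ne\emptyset}M_\alpha h_\alpha,\qquad
g\in W_{n,k}\cap\D_n,\quad h_\alpha\in W_{n,k}.$$
In particular, for $k=n$, we get $P_n=\D_n+\J_n$.
\end{lem}

\begin{proof}
We use induction on $n+k$. If $k=0$, then $f$ is a constant plus a linear combination of the
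$M_\alpha$ with $\alpha\ne\emptyset$. If $k=n>0$, then $W_{n,k}=W_{n,k-1}$ and the induction
hypothesis applies.

Let $0<k<n$. We decompose $T_kf\in W_{n-1,k}$ by induction, and lift the pieces by
Lemma~\ref{onto}. This gives $g\in W_{n,k}\cap\D_n$ and $h_\alpha\in W_{n,k}$ such that
$$T_kf=T_kg+\sum_{\alpha\ne\emptyset}M_\alpha\,T_kh_\alpha.$$
By Lemma~\ref{basic}(2), the remainder $f-g-\sum M_\alpha h_\alpha\in W_{n,k}$ is killed by
$T_k$. It therefore lies in $W_{n,k-1}$, where it has a decomposition by induction. As
$W_{n,k-1}\subseteq W_{n,k}$, we are done.
\end{proof}

For example, take $f=x_1x_3\in W_{3,2}$. In $P_2$ we have $T_2f=x_1=-x_2+M_1\cdot1$. The
pieces $-x_2$ and $1$ lift to $-x_3^2$ and $x_3$. The remainder
$f+x_3^2-M_1x_3=-x_2x_3$ lies in $W_{3,1}$ and is already Catalan. Thus
$x_1x_3\equiv-x_2x_3-x_3^2$ modulo $\J_3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{There are no relations}

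\begin{lem}\label{indep}
We have $\D_n\cap\J_n=0$.
\end{lem}

\begin{proof}
This is clear for $n=0$. Let $n>0$ and $f\in\D_n\cap\J_n$. By Lemma~\ref{basic}(3) and
(\ref{last}), the polynomials $T_1f,\ldots,T_{n-1}f$ and $Z_nf$ lie in
$\D_{n-1}\cap\J_{n-1}$, so they vanish by induction. This says that
$$Z_1f=Z_2f=\cdots=Z_nf=0.$$
No Catalan monomial contains $x_1$, so $Z_1$ merely renames the variables of $f$. Hence $f=0$.
\end{proof}

Lemmas~\ref{span} and~\ref{indep} give $P_n=\D_n\oplus\J_n$, which is Theorem~\ref{finite}.
It remains to let $n$ grow.

\begin{proof}[Proof of Theorem~\ref{main}]
For a series $f$, let $f_{n,d}\in P_n$ be the sum of its terms of degree $d$ that involve only
$x_1,\ldots,x_n$. This identifies series with families of homogeneous polynomials such that
$Z_nf_{n,d}=f_{n-1,d}$. We claim that
\begin{equation}\label{closure}
f\in\overline{\J}\quad\Longleftrightarrow\quad f_{n,d}\in\J_n\ \hbox{ for all $n$ and $d$}.
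\end{equation}
The condition on the right holds for $f\in\J$, because the $M_\alpha$ are homogeneous. It
passes to $\overline{\J}$, because $f_{n,d}$ involves finitely many coefficients. Conversely,
assume the condition, and write $f_{n,0}+\cdots+f_{n,n}=\sum_{\alpha\ne\emptyset}M_\alpha h_\alpha$
in $P_n$. The same finite sum, with each $M_\alpha$ read in all the variables, is an element
of $\J$ that agrees with $f$ on the monomials of degree at most $n$ in $x_1,\ldots,x_n$. As
$n$ is arbitrary, $f\in\overline{\J}$.

Now let $f$ be any series. Since $\D_n$ and $\J_n$ are graded, Theorem~\ref{finite} gives a
unique decomposition $f_{n,d}=g_{n,d}+h_{n,d}$ with $g_{n,d}\in\D_n$ and $h_{n,d}\in\J_n$, both
homogeneous of degree $d$. By (\ref{last}) and uniqueness, $Z_ng_{n,d}=g_{n-1,d}$. So the
$g_{n,d}$ define a series $g$ in Catalan monomials, and $f-g\in\overline{\J}$ by
(\ref{closure}). If $g'$ is another such series, then $(g-g')_{n,d}\in\D_n\cap\J_n=0$ for all
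$n$ and $d$, so $g'=g$.
\end{proof}

\begin{rem}
The ideal $\overline{\J}$ is also the closure of $\J$ for the finer topology given by the
degree. To see this, let $f\in\overline{\J}$ and fix $d$. The solutions of
$f_{n,d}=\sum_{0<d(\alpha)\le d}M_\alpha h_\alpha$, with $h_\alpha\in P_n$ homogeneous of
degree $d-d(\alpha)$, form an inverse system of non-empty finite-dimensional affine spaces
under the maps $Z_n$. The images in each space stabilize, so the limit is non-empty. Hence
every homogeneous component of $f$ lies in $\J$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{It works at every level}

For a composition $\alpha$ of $d$, the {\sl fundamental} quasi-symmetric function $F_\alpha$
is the sum of the $x_{j_1}\cdots x_{j_d}$ over all $j_1\le\cdots\le j_d$ such that
$j_s<j_{s+1}$ whenever $s=\alpha_1+\cdots+\alpha_r$ with $0<r<\ell(\alpha)$. Equivalently, it
is the sum of the $M_\beta$ over the refinements $\beta$ of $\alpha$. By triangularity, the
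$F_\alpha$ have the same span as the $M_\alpha$.

For $e\ge0$, let $\J^{(e)}$ and $\J_n^{(e)}$ be the ideals generated by the $F_\alpha$ with
$\alpha\ne\emptyset$ and $d(\alpha)-\ell(\alpha)\ge e$. In~\cite{AB} this inequality is asked
of some prefix of $\alpha$, which is equivalent since the parts are positive. A monomial is
{\sl $e$-Catalan} if its path never goes below $y=x-e$, that is, if (\ref{cat}) holds with
$<e$ in place of $<0$. Let $\D_n^{(e)}$ be the span of these monomials in $P_n$.

The first assertion below is the general form of Theorem~\ref{main} proved in~\cite{AB}. The
second shows that the upper bound given there for $\dim P_n/\J_n^{(e)}$ is exact, as its
authors expected.

\begin{thm}
The $e$-Catalan monomials form a Hilbert basis of the quotient
$\Q[[x_1,x_2,\ldots]]\big/\,\overline{\J^{(e)}}$. Those in $x_1,\ldots,x_n$ form a basis of
$P_n/\J_n^{(e)}$.
\end{thm}

\begin{proof}
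Replace Catalan by $e$-Catalan, and the generators $M_\alpha$ of $\J$ by the generators
$F_\alpha$ of $\J^{(e)}$. The spaces $W_{n,k}$ are unchanged. Since $Z_iF_\alpha=F_\alpha$,
the inclusions (\ref{last}) and Lemmas~\ref{words}, \ref{basic} and~\ref{onto} hold with the
same proofs.

In Lemma~\ref{span}, only the case $k=0$ changes. The space $W_{n,0}$ is spanned by $1$, the
generators of $\J_n^{(e)}$, and the $F_\alpha$ with $d(\alpha)-\ell(\alpha)<e$. A monomial of
such an $F_\alpha$ has at least $\ell(\alpha)$ non-zero exponents, and these are the only
entries that can increase $d-\ell$. Each prefix of its exponent word thus has
$d-\ell\le d(\alpha)-\ell(\alpha)<e$, so that $F_\alpha\in\D_n^{(e)}$. This settles the case
$k=0$, and we obtain $P_n=\D_n^{(e)}+\J_n^{(e)}$.

For independence, consider the injective homomorphism $\sigma\colon P_n\to P_{n+1}$ given by
$x_i\mapsto x_{i+1}$. It puts a zero in front of each exponent word, so
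$\sigma\D_n^{(e+1)}\subseteq\D_{n+1}^{(e)}$. Separating the terms with $j_1=1$ gives two
identities in $P_{n+1}$, which are the starting point of~\cite{AB}:
$$\sigma F_{a\,\beta}=F_{a\,\beta}-x_1F_{(a-1)\,\beta}\quad(a>1),\qquad\quad
\sigma F_{1\,\beta}=F_{1\,\beta}-x_1\,\sigma F_\beta.$$
Passing from $a\,\beta$ to $(a-1)\,\beta$ lowers $d-\ell$ by one, and passing from $1\,\beta$
to $\beta$ preserves it. By induction on $\ell(\alpha)$, it follows that
$\sigma F_\alpha\in\J_{n+1}^{(e)}$ whenever $d(\alpha)-\ell(\alpha)\ge e+1$. That is,
$\sigma\J_n^{(e+1)}\subseteq\J_{n+1}^{(e)}$. Hence $\sigma^e$ embeds
$\D_n^{(e)}\cap\J_n^{(e)}$ in $\D_{n+e}\cap\J_{n+e}$, which is zero by Lemma~\ref{indep}.

We conclude that $P_n=\D_n^{(e)}\oplus\J_n^{(e)}$. The passage to the limit in Section~5 uses
only this decomposition, the inclusions (\ref{last}) and the homogeneity of the generators, so
it gives the first assertion.
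\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
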